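\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\setminus}
\numberwithin{equation}{section}

\title{CAT(0) Cubical Complexes of Out-Degree $d$ Embed in $\rr^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every rooted CAT(0) cubical complex of out-degree at most $d$ embeds topologically in $\rr^d$. The main tool is the description of such a complex by a \emph{poset with inconsistent pairs}, from which we extract a quadratic form that takes the place of a decomposition into chains. For $d=3$ this answers a question of Davies and Petyt, and proves their conjecture that Burling graphs are the only obstruction to embedding such a complex in a finite product of trees. We obtain the same conclusion for nice labellings of event structures of degree three.
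\end{abstract}

\maketitle

\section{Introduction}

A \emph{CAT(0) cubical complex} is a simply connected complex of cubes in which every vertex link is a flag simplicial complex. Once we choose a root vertex, every edge can be oriented away from the root. The \emph{out-degree} of the rooted complex is the largest number of edges leaving one vertex. If the complex records the states of a concurrent system, then the out-degree is the largest number of moves that are ever available at the same time. The main goal of this paper is to prove that \emph{a CAT(0) cubical complex of out-degree at most $d$ is homeomorphic to a subset of $\rr^d$.}

Our starting point is the work of Ardila, Owen, and Sullivant \cite{AOS}, who encode a rooted CAT(0) cubical complex by a poset with inconsistent pairs. When there are no inconsistent pairs, a finite complex is an interval and its out-degree is the width $d$ of the poset. Dilworth's theorem then splits the poset into $d$ chains, and assigning one coordinate direction to each chain embeds the interval in the lattice cubing $\zz^d$. Inconsistent pairs destroy this argument. Davies and Petyt \cite{DP} recently found a complex of out-degree three whose hyperplanes cannot be sorted into finitely many classes of pairwise disjoint ones, so that it has no $\ell^1$-isometric embedding in any finite product of trees. Their example is built from the \emph{Burling graphs} \cite{Burling}, a classical family of triangle-free graphs of unbounded chromatic number. They conjectured that nothing else can go wrong.

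\begin{conj}[Davies--Petyt \cite{DP}]\label{conj}
For every Burling graph $B$ there is an integer $k$ with the following property. If a CAT(0) cubical complex has out-degree at most three for some root, and its crossing graph has no induced copy of $B$, then it embeds isometrically in a product of $k$ trees.
\end{conj}

They also raised the question of whether every complex of out-degree three embeds topologically in $\rr^3$. We answer that question, in every dimension, in Theorem \ref{thm:main}, and we prove Conjecture \ref{conj} in Theorem \ref{thm:burling}.

The idea is to let the direction assigned to a hyperplane turn as we move along it. In Section \ref{sec:posets} we recall the poset description and identify the hyperplanes that are present near a given point. In Section \ref{sec:fields} we attach a quadratic form to the poset. It singles out the systems of directions, called \emph{fields}, that we will allow. In Section \ref{sec:exist} we show that a field with values in $\rr^d$ exists. Dilworth's theorem is used here only locally, in the guise of K\H{o}nig's theorem, to bound the dimension of a kernel. In Section \ref{sec:embed} we deform a field into the derivative of an embedding, one hyperplane at a time. Section \ref{sec:apps} contains the two applications to out-degree three.

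\smallskip

\noindent \textbf{Related results in the literature.}
Posets with inconsistent pairs are known in computer science as event structures, and their correspondence with rooted median graphs goes back to Barth\'elemy and Constantin \cite{BC}. Rozoy and Thiagarajan \cite{RT} conjectured that every event structure of finite degree has a \emph{nice labelling} with finitely many labels. This is true in degree two \cite{ABCR}, and in degree three when the poset is a tree \cite{Santocanale}. Chepoi \cite{Chepoi12} disproved it in degree five, and Chepoi and Hagen \cite{CH} adapted his example to rule out embeddings in products of trees. The embedding of intervals in $\zz^d$ is \cite[Theorem 3.5]{AOS}; see also \cite{BCGNW}.

The closest earlier work is \cite{DP}. There it is shown that \emph{two-dimensional} complexes of out-degree three embed in the product of a tripod and a line, and that the conclusion of Conjecture \ref{conj} holds for complexes that embed in $\rr^3$. This settles the conjecture for square complexes. The same paper shows that the conjecture fails if three is replaced by four. The route from $\rr^3$ to colourings that we follow in Section \ref{sec:apps} is theirs, and it ends with a theorem of Abrishami et al.\ \cite{Abrishami} on string graphs. The main new ingredient here is the embedding theorem.

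A collapsible polyhedron of dimension $n$ embeds in a product of $n$ trees \cite{MZ}, and hence in $\rr^{2n}$. Our theorem goes below this bound whenever $d<2n$, down to codimension zero. The plan of first constructing a candidate derivative and then integrating it is borrowed from the $h$-principle \cite{Gromov}, although we use no theorem from that theory.

\section{Combinatorics of Rooted Complexes}\label{sec:posets}

We begin with the description of CAT(0) cubical complexes that we use throughout.

\begin{defn}
A \emph{poset with inconsistent pairs} is a poset $(P,\prec)$ in which every element lies above finitely many others, together with a set of \emph{inconsistent pairs} $\{i,j\}$, subject to two rules:
\begin{enumerate}
\item the two elements of an inconsistent pair have no common upper bound;
\item if $\{i,j\}$ is inconsistent, $i \preceq i'$, and $j \preceq j'$, then $\{i',j'\}$ is inconsistent.
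\end{enumerate}
An inconsistent pair is \emph{minimal} if rule (2) does not derive it from a different one. Two elements are \emph{concurrent} if they are incomparable and not inconsistent.
\end{defn}

Unlike \cite{AOS}, we do not ask for finite width, since we want to allow complexes such as the infinite binary tree.

A \emph{vertex} is a finite order ideal $I$ of $P$ containing no inconsistent pair. For a subset $M$ of the set $I_{max}$ of maximal elements of $I$, let
\[
C(I,M)=\{x \in [0,1]^P : x_i=1 \textrm{ for } i \in I \bs M, \ x_i=0 \textrm{ for } i \notin I\}.
\]
These cubes form a complex $X_P$, rooted at the vertex $\emptyset$. Its points are the finitely supported $x \in [0,1]^P$ such that $x_ix_j=0$ for every inconsistent pair, and
\begin{equation}\label{eq:standard}
i \prec j \textrm{ and } x_i<1 \quad \Longrightarrow \quad x_j=0.
\end{equation}
This is the \emph{standard embedding} of \cite{AOS}.

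\begin{thm}[\cite{AOS, BC, Chepoi00, Roller}]\label{thm:pip}
The complex $X_P$ is CAT(0), and every rooted CAT(0) cubical complex is isomorphic to some $X_P$. The hyperplanes of $X_P$ are the sets $H_j=\{x \in X_P: x_j=1/2\}$, and two of them meet exactly when the corresponding elements are concurrent.
\end{thm}

An element $j \notin I$ is \emph{enabled} at the vertex $I$ if $I \cup \{j\}$ is again a vertex. Let $E(I)$ be the set of these elements; it is an antichain. The \emph{degree} of $P$ is the largest size of a set $E(I)$, which is the out-degree of $X_P$.

From now on $P$ has degree at most $d<\infty$. Since $I_{max} \subseteq E(I \bs I_{max})$, the complex $X_P$ is locally finite and $P$ is countable. We may therefore name its elements $1,2,3,\ldots$ so that $i \prec j$ implies $i<j$. Write $[n]=\{1,\ldots,n\}$. Let $X_n \subset \rr^n$ be the finite subcomplex where all coordinates after the $n$th vanish, and let $\pi_n: X_P \to X_n$ set these coordinates to zero.

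The \emph{carrier} $N_j$ of $j$ is the union of the cubes $C(I,M)$ with $j \in M$. We say that $j$ is \emph{active} at $x$ if $x \in N_j$, and we write $A(x)$ for the finite set of elements active at $x$.

\begin{lemma}\label{lem:active}
Let $x \in X_P$.
\begin{enumerate}
\item Every point of $X_P$ close enough to $x$ differs from $x$ only in coordinates belonging to $A(x)$.
\item Suppose that $x \in X_n$, and let $x^s$ be obtained by multiplying $x_n$ by $s \in [0,1]$. Then $x^s \in X_n$ and $A(x) \cap [n] \subseteq A(x^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By local finiteness, every point close to $x$ shares a cube with $x$. This gives (1). For (2), let $x \in C(I,M)$. Intersecting $I$ and $M$ with $[n]$ gives another cube containing $x$, so assume that $I \subseteq [n]$. If $n \in I$ then $n$ is maximal in $I$, and we may add it to $M$. The resulting cube contains every $x^s$, and no element of $[n]$ was removed from $M$.
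\end{proof}

Next we describe the active sets on the largest cube below a vertex $I$. Let $M=I_{max}$ and $E=E(I)$, and for $T \subseteq M$ let
\[
E_T=\{j \in E : \textrm{no } i \in T \textrm{ satisfies } i \prec j\}.
\]
We give $C(I,M)$ the coordinates $u_i=1-x_i$ for $i \in M$, so the vertex $I$ is the point $u=0$. Write $T(u)$ for the support of $u$.

\begin{lemma}\label{lem:cube}
With this notation, the following hold.
\begin{enumerate}
\item For $x \in C(I,M)$ we have $A(x) \cap (M \cup E)=M \cup E_{T(u)}$.
\item If moreover $u_i<1$ for all $i \in M$, then $A(x)=M \cup E_{T(u)}$.
\item $|T|+|E_T| \leq d$ for every $T \subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T(u)$. All elements of $M$ are active at $x$. If $j \in E_T$ then $x \in C(I \cup \{j\}, T \cup \{j\})$, so $j$ is active. Conversely, if $j$ is active then $x_i=1$ for all $i \prec j$, so no such $i$ lies in $T$. This proves (1).

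In (2), the support of $x$ is $I$. Suppose that $x \in C(I',M')$ and $j \in M'$; then $I \subseteq I'$. If $j \in I$, then $j$ is maximal in $I$. If $j \notin I$, then all elements below $j$ lie in $I$ and $I \cup \{j\} \subseteq I'$, so $j \in E$. Thus $A(x) \subseteq M \cup E$.

Finally, (3) holds because $T \cup E_T \subseteq E(I \bs T)$.
\end{proof}

\section{A Quadratic Form and its Fields}\label{sec:fields}

\subsection{Admissible vectors}

The standard embedding has a monotonicity property, similar to that of a monotone relation in the sense of Minty \cite{Minty}.

\begin{lemma}\label{lem:monotone}
If $x,y \in X_P$ and $i \prec j$, then $(x_i-y_i)(x_j-y_j) \geq 0$.
\end{lemma}

\begin{proof}
If $x_i>y_i$ then $y_i<1$, so $y_j=0 \leq x_j$ by \eqref{eq:standard}. The case $x_i<y_i$ is symmetric.
\end{proof}

Fix positive real numbers $c_{ij}$, one for each relation $i \prec j$, that are algebraically independent over $\mathbb{Q}$. For finitely supported $z \in \rr^P$ define
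\[
q(z)=\sum_{i \prec j} c_{ij}z_iz_j.
\]
By Lemma \ref{lem:monotone}, the form $q$ is non-negative on differences of points of $X_P$. A linear map therefore cannot identify two points of $X_P$ if $q$ is negative definite on its kernel. This suggests the following definitions.

\begin{defn}
Let $S \subseteq P$ be finite. A family $(\xi_j)_{j \in S}$ of vectors in $\rr^d$ is \emph{admissible} if every non-zero $z \in \rr^S$ with $\sum_j z_j \xi_j=0$ satisfies $q(z)<0$.
\end{defn}

Admissibility is inherited by subfamilies, and it is preserved by the action of $GL_d(\rr)$.

\begin{defn}
Let $Y$ be a subcomplex of $X_P$ and let $R \subseteq P$. An \emph{$R$-field on $Y$} is a family of continuous maps $\xi_j: N_j \cap Y \to \rr^d$, for $j \in R$, such that $(\xi_j(x))_{j \in A(x) \cap R}$ is admissible for every $x \in Y$. A \emph{homotopy} of $R$-fields is a family of $R$-fields $\xi^s$, for $s \in [0,1]$, with each $\xi_j^s(x)$ continuous in $(x,s)$.
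\end{defn}

\begin{ex}
Let $P$ have three elements and the relations $1 \prec 3$ and $2 \prec 3$. Then $X_P$ is a square with an edge attached at its top corner, and $d=2$. All three elements are active at that corner. The vectors $\xi_1=(1,0)$, $\xi_2=(0,1)$, $\xi_3=(a,b)$ are admissible if and only if $c_{13}a+c_{23}b>0$. Seen from the corner, the square fills the negative quadrant, and the new edge is asked to point into a half-plane that misses it.
\end{ex}

\subsection{Deforming fields}

In this subsection $Y$ is a finite subcomplex and $R$ is finite. For each $j \in R$, fix a continuous function $\rho_j: Y \to [0,\infty)$ whose zero set is $N_j \cap Y$. By Tietze's theorem, the maps making up a field or a homotopy extend continuously to all of $Y$. The next lemma is a version of Finsler's lemma on quadratic forms.

\begin{lemma}\label{lem:finsler}
Let $\xi_j^s(x) \in \rr^d$, for $j \in R$, be continuous in $(x,s) \in Y \times [0,1]$. These maps restrict to a homotopy of $R$-fields if and only if, for all large enough $\Lambda$, the quadratic form
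\begin{equation}\label{eq:form}
z \longmapsto \Lambda \Big| \sum_j z_j \xi_j^s(x) \Big|^2+\Lambda \sum_j \rho_j(x) z_j^2-q(z)
\end{equation}
is positive definite on $\rr^R$ for every $(x,s)$.
\end{lemma}

\begin{proof}
The coefficient of $\Lambda$ is non-negative, and it vanishes exactly when $z$ is a linear relation supported on $A(x)$. So positive definiteness implies admissibility. Conversely, admissibility makes this coefficient positive on the compact set of triples $(x,s,z)$ with $|z|=1$ and $q(z) \geq 0$. Hence \eqref{eq:form} is positive on that set for large $\Lambda$. It is positive in any case when $q(z)<0$.
\end{proof}

Positive definiteness is an open condition, so we obtain the following.

\begin{cor}\label{cor:stable}
A small enough uniform perturbation of a homotopy of $R$-fields on $Y$ is again one. In particular, a small enough perturbation of a field is a field homotopic to it.
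\end{cor}

The next lemma says that when all but one of the vectors move, the last one can follow. The differential equation in its proof is Kato's transport of a subspace \cite[\S II.4.2]{Kato}, used here with an indefinite form.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\xi$ be an $[n]$-field on $Y$, and suppose that $(\xi_1,\ldots,\xi_{n-1})$ is homotopic to an $[n-1]$-field $\eta$. Then $\xi$ is homotopic to an $[n]$-field whose first $n-1$ components are $\eta$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:stable} we may take the given homotopy to be piecewise linear in $s$. Treating the pieces in turn, we may assume that it is $\eta_j^s=(1-s)\xi_j+s\eta_j$. Extend all $\xi_j$ and $\eta_j$ to $Y$, and choose $\Lambda$ so that Lemma \ref{lem:finsler} applies both to $\xi$ and to $\eta^s$.

Fix $x \in Y$. Let $B$ be the symmetric bilinear form on $V=\rr^n \oplus \rr^d$ whose quadratic form is
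\[
(z,v) \longmapsto \Lambda|v|^2+\Lambda \sum_j \rho_j(x)z_j^2-q(z).
\]
Define $\gamma_s: \rr^{n-1} \to V$ by $\gamma_s(z)=\big((z,0), \sum_j z_j \eta_j^s(x)\big)$, and let $\Gamma_s$ be its image. The form $B$ is positive definite on each $\Gamma_s$, and on the graph of the map $z \mapsto \sum_{j \leq n} z_j\xi_j(x)$. This graph contains $\Gamma_0$ as the hyperplane $z_n=0$. Let $w_0$ be the unique vector in the graph that is $B$-orthogonal to $\Gamma_0$ and has $z_n=1$. Then $B(w_0,w_0)>0$.

Let $w_s$ be the solution, starting at $w_0$, of
\[
\dot w_s \in \Gamma_s, \qquad B(\dot w_s, \gamma_s(z))=-B(w_s, \dot\gamma_s(z)) \quad \textrm{ for all } z \in \rr^{n-1}.
\]
As $B$ is definite on $\Gamma_s$, this is a linear differential equation with coefficients continuous in $(x,s)$. The solution therefore exists on $[0,1]$ and is continuous in $(x,s)$.

The second condition keeps $w_s$ orthogonal to $\Gamma_s$. The first then shows that $B(w_s,w_s)$ is constant, and that the coordinate $z_n$ of $w_s$ stays equal to $1$. Hence $B$ is positive definite on $\Gamma_s \oplus \rr w_s$, and this subspace is the graph of a linear map $\rr^n \to \rr^d$ whose first $n-1$ columns are the $\eta_j^s(x)$. Let $\xi_n^s(x)$ be its last column. Then $\xi_n^0=\xi_n$, and $(\eta^s,\xi_n^s)$ is a homotopy of $[n]$-fields by Lemma \ref{lem:finsler}.
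\end{proof}

\section{Existence of Fields}\label{sec:exist}

We will build a field on $X_P$ by working upwards from the root, one cube at a time. The extension over a cube comes down to a statement about linear maps parametrized by a simplex, which we prove first.

Let $M$ be a non-empty finite set, and let $\Delta=\{t \in \rr_{\geq 0}^M: \sum t_i=1\}$, with vertices $e_i$. As before, $T(t)$ is the support of $t$. Let $K$ be a real vector space with subspaces $K_i$ for $i \in M$, and put $K_T=\bigcap_{i \in T}K_i$. Call a continuous map $\beta: \Delta \to \operatorname{Hom}(K,\rr^m)$ \emph{regular} if $\beta(t)$ is injective on $K_{T(t)}$ for every $t$.

\begin{lemma}\label{lem:simplex}
If $\dim K \leq m$, then every regular map is homotopic, through regular maps, to a constant map whose value is injective on $K$.
\end{lemma}

\begin{proof}
If $K_i=K$ for some $i$, then $\beta((1-s)t+se_i)$ is such a homotopy. So assume that every $K_i$ is a proper subspace.

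For $\emptyset \neq T \subseteq M$ let $\overline T=\{i \in M: K_T \subseteq K_i\}$, and call $T$ \emph{closed} if $T=\overline T$. The operation $T \mapsto \overline T$ preserves inclusions, $\overline T$ is closed, and $K_{\overline T}=K_T$. Distinct closed sets have distinct subspaces $K_T$.

Subdivide $\Delta$ barycentrically, and write $b_T$ for the barycenter of the face $T$. Let $Z$ be the subcomplex spanned by the $b_T$ with $T$ closed, and let $r: \Delta \to Z$ be the simplicial map $b_T \mapsto b_{\overline T}$. Every point of the segment from $t$ to $r(t)$ has support $T(t)$ or $\overline{T(t)}$. Hence $K_{T(r(t))}=K_{T(t)}$, and $\beta$ is homotopic to $\beta \circ r$ through regular maps. It is now enough to extend $\beta|_Z$ over the cone on $Z$, so that the value at the apex is injective on $K$, and the values on the segment from $t \in Z$ to the apex are injective on $K_{T(t)}$.

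Choose any injective map as the value at the apex. We extend over the cones on the simplices of $Z$ by induction on dimension. A $k$-simplex $\sigma$ of $Z$ is a chain $T_0 \subsetneq \cdots \subsetneq T_k$ of closed sets, and its interior points have support $T_k$. The inclusions
\[
K \supsetneq K_{T_0} \supsetneq \cdots \supsetneq K_{T_k}
\]
show that $\ell=\dim K_{T_k}$ satisfies $\ell \leq m-k-1$. The boundary of the cone on $\sigma$ is a $k$-sphere. On it the map is already defined, and takes values in the space of linear maps that are injective on $K_{T_k}$. This space is homotopy equivalent to the Stiefel manifold of $\ell$-frames in $\rr^m$, which is $(m-\ell-1)$-connected \cite[Example 4.53]{Hatcher}. Since $k \leq m-\ell-1$, the map extends over the cone on $\sigma$ with values in the same space.
\end{proof}

Now we can prove the main result of this section.

\begin{prop}\label{prop:exist}
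If $P$ has degree at most $d$, then there is a $P$-field on $X_P$ with values in $\rr^d$.
\end{prop}

\begin{proof}
Let $Y_r$ be the union of the cubes $C(I,I_{max})$ with $|I| \leq r$. We define the field on $Y_r$ by induction on $r$. At most $d$ elements are active at the root $Y_0$, and we give them linearly independent vectors.

Let $|I|=r \geq 1$, and use the notation $M$, $E$, $E_T$, $u$ of Lemma \ref{lem:cube}. The lower boundary $L=\{u: \max_i u_i=1\}$ of $C(I,M)$ lies in $Y_{r-1}$. The other points of $C(I,M)$ have support $I$, so they lie in no cube $C(I',I'_{max})$ with $I' \neq I$ and $|I'| \leq r$. It therefore suffices to extend the field from $L$ to $C(I,M)$. Only elements of $M \cup E$ are active on $C(I,M) \bs L$.

Identify $L$ with the simplex $\Delta \subset \rr^M$ by radial projection from $u=0$, which preserves supports. Extend the maps $\xi_j$, for $j \in E$, continuously from $N_j \cap L$ to $\Delta$. Call a continuous family $(\xi_j(t))_{j \in M \cup E}$ on $\Delta$ \emph{good} if, for every $t$, its subfamily indexed by $M \cup E_{T(t)}$ is admissible. Our family is good by Lemma \ref{lem:cube}(1).

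We will find a homotopy $\xi^s$, through good families, from $\xi$ to a constant family that is admissible on all of $M \cup E$. We then assign the vectors $\xi^s(u)$ to the point $(1-s)u$, for $u \in L$. By Lemma \ref{lem:cube}(2), this gives the required extension. The homotopy is built in three steps.

\medskip

\emph{a. Making the vectors indexed by $M$ constant.}
The form $q$ vanishes on $\rr^M$, because $M$ is an antichain. So the vectors $\xi_i(t)$ with $i \in M$ are linearly independent. Write $\rr^d=\rr^M \oplus \rr^m$, where $m=d-|M|$. As $\Delta$ is contractible, there is a continuous $g: \Delta \to GL_d(\rr)$ with $g(t)e_i=\xi_i(t)$ for $i \in M$. If $h_s$ contracts $\Delta$ to a point, then $g(h_s(t))g(t)^{-1}\xi(t)$ is a homotopy of good families, at the end of which these vectors are constant. After a change of basis, we may assume that $\xi_i=e_i$ for $i \in M$.

\medskip

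\emph{b. Making the $\rr^M$-components of the other vectors constant.}
The vectors $\xi_j(t)$ with $j \in E$ are the columns of a linear map $(\alpha(t),\beta(t)): \rr^E \to \rr^M \oplus \rr^m$. Let $G$ be the $M \times E$ matrix with $G_{ij}=c_{ij}$ if $i \prec j$, and $G_{ij}=0$ otherwise. Both $M$ and $E$ are antichains, and no element of $E$ lies below an element of $M$. Hence $q(v,z)=\langle v,Gz \rangle$ for $(v,z) \in \rr^M \oplus \rr^E$.

The linear relations among our vectors are the pairs $(-\alpha(t)z,z)$ with $\beta(t)z=0$. So the family is good if and only if
\begin{equation}\label{eq:good}
\langle \alpha(t)z,Gz \rangle>0 \quad \textrm{ whenever } 0 \neq z \in \rr^{E_{T(t)}} \textrm{ and } \beta(t)z=0.
\end{equation}
In particular $Gz \neq 0$ for all such $z$. It follows that \eqref{eq:good} remains true when $\alpha$ is replaced by $(1-s)\alpha+sG$. We may thus assume that $\alpha=G$.

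\medskip

\emph{c. Making the $\rr^m$-components constant.}
Let $K=\ker G$ and $K_i=K \cap \rr^{E_{\{i\}}}$, so that $K_T=K \cap \rr^{E_T}$. With $\alpha=G$, condition \eqref{eq:good} says precisely that $\beta|_K$ is regular. In the same way, the whole family is admissible at $t$ precisely when $\beta(t)$ is injective on $K$.

We claim that $\dim K \leq m$. Consider the bipartite graph on $M \cup E$ whose edges are the relations $i \prec j$, and let $\nu$ be the size of a largest matching. The corresponding $\nu \times \nu$ minor of $G$ is a non-zero integer polynomial in the $c_{ij}$, so $G$ has rank at least $\nu$. By K\H{o}nig's theorem the graph has a vertex cover of size $\nu$. Its complement is a set $T \cup U$ with $T \subseteq M$ and $U \subseteq E_T$. Lemma \ref{lem:cube}(3) gives $|M|+|E|-\nu \leq d$, and so
\[
\dim K \leq |E|-\nu \leq d-|M|=m.
\]

By Lemma \ref{lem:simplex}, we can deform $\beta|_K$ through regular maps to a constant injective map. At the same time we shrink $\beta$ linearly to zero on a fixed complement of $K$. This completes the homotopy.
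\end{proof}

\section{The Embedding Theorem}\label{sec:embed}

A field need not be the derivative of a map. To correct this, we add the hyperplanes in order and make each one much thinner than the previous ones.

\begin{thm}\label{thm:main}
Every rooted CAT(0) cubical complex of out-degree at most $d$ embeds topologically in $\rr^d$. More precisely, if $P$ has degree at most $d$, then there is a map $f: X_P \to \rr^d$ that is a homeomorphism onto its image, and whose restriction to each $X_n$ is given by polynomials in $x_1,\ldots,x_n$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:pip} it is enough to prove the second statement. Let $\zeta$ be a field given by Proposition \ref{prop:exist}. We construct numbers $\eps_n>0$ and polynomial maps $f_n: \rr^n \to \rr^d$, each extending the previous one, such that:
\begin{enumerate}
\item the maps $\eps_j^{-1}\partial_j f_n$, for $j \leq n$, restrict to an $[n]$-field on $X_n$ that is homotopic to the restriction of $\zeta$;
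\item $f_n$ is injective on $X_n$.
\end{enumerate}
Start with $f_0=0$, and suppose that $f_{n-1}$ has been constructed. Write $\pi=\pi_{n-1}$.

\medskip

\emph{a. Defining $f_n$.}
Apply Lemma \ref{lem:lift} to the $[n]$-field $(\zeta_1,\ldots,\zeta_n)$ on $Y=X_{n-1}$. We obtain a homotopic $[n]$-field $\xi$ on $X_{n-1}$ with $\xi_j=\eps_j^{-1}\partial_jf_{n-1}$ for $j<n$. By the Stone--Weierstrass theorem and Corollary \ref{cor:stable}, we may assume that $\xi_n$ is the restriction of a polynomial map $g: \rr^{n-1} \to \rr^d$. For $x=(x',x_n) \in \rr^{n-1} \times \rr$, let
\[
F(x)=f_{n-1}(x')+x_n\,g(x'), \qquad f_n(x)=F(x',\eps x_n).
\]
We will show that (1) and (2) hold with $\eps_n=\eps$ for all small enough $\eps>0$.

\medskip

\emph{b. Property (1).}
By Lemma \ref{lem:active}(2), composition with $\pi$ turns $[n]$-fields on $X_{n-1}$ into $[n]$-fields on $X_n$, and likewise for homotopies. So $\xi \circ \pi$ is homotopic to $\zeta \circ \pi$. By the same lemma, $\zeta(x^s)$ is a homotopy from $\zeta \circ \pi$ to $\zeta$ on $X_n$. Finally,
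\[
\eps^{-1}\partial_nf_n(x)=g(x'), \qquad \eps_j^{-1}\partial_jf_n(x)=\eps_j^{-1}\partial_jf_{n-1}(x')+O(\eps) \quad (j<n),
\]
uniformly on $X_n$. These maps tend to $\xi \circ \pi$ as $\eps \to 0$, and (1) follows from Corollary \ref{cor:stable}.

\medskip

\emph{c. Property (2).}
Suppose that (2) fails for a sequence of values of $\eps$ tending to $0$. After multiplying last coordinates by $\eps$, we get pairs of distinct points $x,y \in X_n$ with $F(x)=F(y)$ and $x_n,y_n \to 0$. Along a subsequence, $x$ and $y$ converge to points of $X_{n-1}$. The two limits have the same image under $f_{n-1}$, so they are the same point $p$. We may also assume that $(x-y)/|x-y|$ converges to a unit vector $z$.

Since $F$ is continuously differentiable, $DF(p)z=0$. By Lemma \ref{lem:active}(1), the vector $z$ is supported on $A(p) \cap [n]$. Put $\tilde z_j=\eps_jz_j$ for $j<n$, and $\tilde z_n=z_n$. Then $DF(p)z=0$ reads
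\[
\sum_{j \in A(p) \cap [n]} \tilde z_j\,\xi_j(p)=0.
\]
Lemma \ref{lem:monotone} gives $z_iz_j \geq 0$ whenever $i \prec j$, so $q(\tilde z) \geq 0$. This contradicts the admissibility of $\xi$ at $p$.

\medskip

\emph{d. Passing to the limit.}
If $P$ is finite then $X_P$ is compact, and we are done. Otherwise, the maps $f_n$ together define a continuous injection $f: X_P \to \rr^d$, and we must arrange for its inverse to be continuous.

For $k \geq 1$, let $\delta_k>0$ be a lower bound for the distances between the images under $f_k$ of disjoint cubes of $X_k$. Choose each $\eps_n$ so small that $|f_n-f_{n-1} \circ \pi_{n-1}| \leq 2^{-n}\delta_k$ on $X_n$ for all $1 \leq k<n$. Then $|f-f \circ \pi_k| \leq \delta_k/2$ on $X_P$.

Let $x$ lie in a cube $C$, and choose $k$ so that $X_k$ contains every cube meeting $C$. Let $y \notin X_k$, and let $j>k$ be the least index with $y_j>0$. The element $j$ is active at $\pi_j(y)$, and hence at $\pi_{j-1}(y)=\pi_k(y)$ by Lemma \ref{lem:active}(2). Thus $\pi_k(y)$ lies in a cube $C'$ that is not contained in $X_k$. Such a cube is disjoint from $C$, and $C' \cap X_k$ is a cube of $X_k$. Therefore $|f(x)-f(\pi_k(y))| \geq \delta_k$, and $|f(x)-f(y)| \geq \delta_k/2$.

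We have shown that the preimage of a small ball around $f(x)$ lies in the compact set $X_k$, on which $f$ is a homeomorphism onto its image. So $f^{-1}$ is continuous at $f(x)$.
\end{proof}

\begin{remark}
The dimension $d$ cannot be lowered, since the $d$-cube has out-degree $d$. Nor can we ask for an embedding as a subcomplex of $\zz^d$, as one can for intervals. The infinite binary tree has out-degree two and grows too fast to be a subcomplex of any $\zz^k$.
\end{remark}

\begin{pr}
Can the map in Theorem \ref{thm:main} be chosen to be affine on every cube?
\end{pr}

\section{Two applications: string graphs and colourings}\label{sec:apps}

We now specialize to $d=3$. Two graphs on the vertex set $P$ are of interest. In the \emph{crossing graph} $\Gamma(P)$, two elements are adjacent if they are concurrent. In the \emph{orthogonality graph} $\Gamma^+(P)$, they are adjacent if they are concurrent or form a minimal inconsistent pair.

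A \emph{nice labelling} of $P$ is a proper colouring of $\Gamma^+(P)$. The complex $X_P$, with the $\ell^1$ metric, embeds isometrically in a product of $k$ trees if and only if $\Gamma(P)$ is $k$-colourable; see \cite[\S 2]{DP}.

\subsection{In degree three, both graphs are string graphs}

A \emph{string graph} is the intersection graph of a finite family of curves in the plane. The following lemma reduces orthogonality graphs to crossing graphs. It is in the spirit of the recubulation of Chepoi and Hagen \cite{CH}, and it does not increase the degree.

\begin{lemma}\label{lem:double}
If $P$ has degree at most $d$, then $\Gamma^+(P)$ is an induced subgraph of $\Gamma(P')$ for some $P'$ of degree at most $d$, which is finite if $P$ is. Neither $\Gamma(P)$ nor $\Gamma^+(P)$ has a clique of size $d+1$.
\end{lemma}

\begin{proof}
Let $P'=P \times \{0,1\}$, where $(i,a) \prec (j,b)$ if $i \prec j$, or if $i=j$ and $a<b$. Declare $(i,a)$ and $(j,b)$ inconsistent when $\{i,j\}$ is inconsistent, unless $a=b=0$ and $\{i,j\}$ is minimal. The excepted pairs lie above no other pair of the first kind, so $P'$ is a poset with inconsistent pairs. The elements $(i,0)$ and $(j,0)$ are concurrent exactly when $i$ and $j$ are adjacent in $\Gamma^+(P)$.

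If $J$ is a vertex of $X_{P'}$, then $I=\{i: (i,1) \in J\}$ is a vertex of $X_P$. Suppose that $(j,b)$ is enabled at $J$. Then $j \notin I$, all elements below $j$ lie in $I$, and $j$ is inconsistent with no element of $I$. So $j \in E(I)$. At most one of $(j,0)$ and $(j,1)$ is enabled at $J$, so $P'$ has degree at most $d$.

Finally, the members of a finite clique of a crossing graph are all enabled at the vertex formed by the elements strictly below them. Applying this to $P$ and $P'$ gives the bound on cliques.
\end{proof}

\begin{thm}\label{thm:string}
If $P$ is finite and has degree at most three, then $\Gamma(P)$ and $\Gamma^+(P)$ are string graphs.
\end{thm}

\begin{proof}
By Lemma \ref{lem:double} it is enough to treat $\Gamma(P)$. Use Theorem \ref{thm:main} to regard $X=X_P$ as a subset of $\rr^3 \subset S^3$. We will represent each hyperplane by its trace on the boundary of a neighborhood of $X$.

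First, for each concurrent pair $\{i,j\}$, we find a point $p_{ij} \in H_i \cap H_j$ that is not interior to $X$ in $S^3$. Among the vertices at which both $i$ and $j$ are enabled, let $J$ be maximal under inclusion. Let $I=J \cup \{i,j\}$ and $M=I_{max}$. Let $p_{ij} \in C(I,M)$ be the point with $u_i=u_j=1/2$ and all other coordinates of $u$ equal to $0$. The maximality of $J$ gives $E_{\{i,j\}}=\emptyset$. By Lemmas \ref{lem:cube}(2) and \ref{lem:active}(1), the complex $X$ coincides with $C(I,M)$ near $p_{ij}$. This cube is either a square, or a $3$-cube with $p_{ij}$ on its boundary. By invariance of domain, $p_{ij}$ is not interior to $X$.

Since the embedding is polynomial, $X$, the hyperplanes $H_j$, and the points $p_{ij}$ are compact semialgebraic sets. So $S^3$ has a triangulation in which they are all subcomplexes \cite[Theorem 9.2.1]{BCR}. After a barycentric subdivision, all unions of these subcomplexes are full.

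For $W \subseteq S^3$, let $D(W)$ be the union of the $3$-cells dual to the vertices of the triangulation that lie in $W$. We use the following standard facts \cite[Chapter 3]{RS}. The set $D(W)$ is a compact $3$-manifold that deformation retracts to the subcomplex spanned by these vertices. If $W$ and $W'$ are disjoint, then $D(W) \cap D(W')$ is the union of the $2$-cells dual to the edges between them. Also, a compact contractible $3$-manifold is bounded by a $2$-sphere, by Lefschetz duality. In particular $\Sigma=\partial D(X)$ is a $2$-sphere. Define
\[
R_j=D(H_j) \cap \Sigma=D(H_j) \cap D(S^3 \bs X).
\]

We claim that $R_j$ is connected and non-empty. The hyperplane $H_j$ and the two components $X^+$, $X^-$ of $X \bs H_j$ are contractible \cite{Sageev}. By fullness, $D(H_j)$, $D(X^+)$, and $D(X^-)$ are contractible too, and the last two are disjoint. Their union is $D(X)$. By the Mayer--Vietoris sequence, the set
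\[
F=D(H_j) \cap \big(D(X^+) \cup D(X^-)\big)
\]
has the homology of two points. It lies in the $2$-sphere $\partial D(H_j)$, so its complement there is non-empty, and connected by Alexander duality. The closure of this complement is $R_j$, which proves the claim.

If $i$ and $j$ are not concurrent, then $H_i$ and $H_j$ are disjoint. Since $H_i \cup H_j$ is full, no edge joins them, and $R_i \cap R_j=\emptyset$. If $i$ and $j$ are concurrent, then $p_{ij}$ is joined by an edge to a vertex outside $X$, because $X$ is full and $p_{ij}$ is not interior to it. The $2$-cell dual to this edge lies in $R_i \cap R_j$.

Thus $\Gamma(P)$ is the intersection graph of the connected subcomplexes $R_j$ of the triangulated sphere $\Sigma$. Replacing each $R_j$ by a curve that traces its $1$-skeleton shows that $\Gamma(P)$ is a string graph.
\end{proof}

\subsection{Burling graphs are the only obstruction}

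We use the following result, which is also the last step in \cite{DP}.

\begin{thm}[Abrishami et al.\ \cite{Abrishami}]\label{thm:control}
For every Burling graph $B$ and every integer $\omega$, there is an integer $k$ such that every string graph with clique number at most $\omega$ and no induced copy of $B$ is $k$-colourable.
\end{thm}

In view of Theorem \ref{thm:pip}, the first part of the next theorem is Conjecture \ref{conj}.

\begin{thm}\label{thm:burling}
For every Burling graph $B$ there is an integer $k$ such that the following hold for every poset with inconsistent pairs $P$ of degree at most three.
\begin{enumerate}
\item If $\Gamma(P)$ has no induced copy of $B$, then $X_P$ embeds isometrically in a product of $k$ trees.
\item If $\Gamma^+(P)$ has no induced copy of $B$, then $P$ has a nice labelling with $k$ labels.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be given by Theorem \ref{thm:control} with $\omega=3$. In each case we must show that the graph in question is $k$-colourable. By the De Bruijn--Erd\H{o}s theorem, it suffices to colour its subgraph induced by $[n]$, for every $n$. Since $[n]$ is an order ideal, this subgraph is the crossing graph, or the orthogonality graph, of the restriction of $P$ to $[n]$. That restriction has degree at most three. So the subgraph is a string graph by Theorem \ref{thm:string}, and its clique number is at most three by Lemma \ref{lem:double}. Theorem \ref{thm:control} now applies.
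\end{proof}

Burling graphs have unbounded chromatic number, so we obtain a complete characterization.

\begin{cor}
Let $P$ have degree at most three. Then $X_P$ embeds isometrically in a finite product of trees if and only if some Burling graph is not an induced subgraph of $\Gamma(P)$. Likewise, $P$ has a finite nice labelling if and only if some Burling graph is not an induced subgraph of $\Gamma^+(P)$.
\end{cor}

Theorem \ref{thm:string} also says something when Burling graphs are present. Fox and Pach \cite{FP} proved that a string graph on $n$ vertices with bounded clique number has chromatic number $(\log n)^{O(1)}$. Hence every event structure of degree three with $n$ elements has a nice labelling with $(\log n)^{O(1)}$ labels. By \cite{DP}, no constant bound is possible.

\begin{pr}
Determine the order of growth of the largest number of labels needed by an event structure of degree three with $n$ elements.
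\end{pr}

\end{document}
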